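\documentclass{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Huno}{\mathcal{H}^1}
\newcommand{\bcf}{\beta^{\mathrm{cf}}}
\newcommand{\weakly}{\rightharpoonup}
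\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}

\title[The nonlinear self-energy of edge dislocations]{A short proof of $\Gamma$-convergence for the nonlinear self-energy of edge dislocations in semi-discrete and discrete planar models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness and $\Gamma$-convergence theorems of Alicandro, De Luca, Palombaro and Ponsiglione for nonlinear semi-discrete and discrete models of finitely many edge dislocations in the plane. The rescaled strain is split into explicit singular fields and a gradient. The two parts are asymptotically orthogonal, and the energy of the first can be computed directly. Apart from standard facts on Sobolev spaces, the only tool is the rigidity estimate of Friesecke, James and M\"uller.
\end{abstract}

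\maketitle
\tableofcontents

\section*{Introduction}

We give a new proof of the main results of \cite{ADPP}, which describe the nonlinear elastic energy stored by finitely many edge dislocations in a planar crystal.

Two models are involved. In the {\it semi-discrete} one, a core of radius $\ep$ is removed around each dislocation. The strain is a curl-free matrix field outside the cores, with prescribed circulations, and its energy is the integral of a frame-indifferent density. In the {\it purely discrete} one, the strain lives on the bonds of a triangular lattice of spacing $\ep$, and the energy penalizes changes of length and of area. In both models the dislocations are at least $\ep^\gamma$ apart, and a condition on the average of the strain ties each Burgers vector to the local orientation of the crystal. When the energy is of order $\ep^2|\log\ep|$, the rescaled dislocations converge to a finite sum $\sum_k\xi^k\delta_{x^k}$, and the strain behaves like $R+\ep\sqrt{|\log\ep|}\,\bcf$, with $R$ a rotation and $\bcf$ curl-free. The $\Gamma$-limit is
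\[
\sum_k\varphi(R^\tr\xi^k)+\frac12\int_\Omega\C R^\tr\bcf:R^\tr\bcf\ud x .
\]
Here $\C$ is the linearized elasticity tensor, and $\varphi(b)$ is the least total self-energy of a family of lattice vectors with sum $b$. This relaxation occurs because several dislocations may approach the same point, at different rates.

The same energy regime was studied in \cite{GLP,DGP,ADLPP} for linear models, and in \cite{SZ} for a nonlinear model with fixed dislocations; see \cite{MSZ,Gi,KM} for diverging numbers of dislocations. The lower bound in \cite{ADPP} separates the far field from the neighborhoods of the dislocations. It covers the latter with annuli, as in the ball construction \cite{Je,Sa}, linearizes the energy on each rescaled annulus by a compactness argument, and then invokes the asymptotics of a cell problem from \cite{GLP,DGP}. The upper bound glues near and far displacements, which jump across cuts, and relies on a density argument.

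None of these steps is needed here. The compactness argument already shows that the rescaled strain is a sum of explicit singular fields $H^n_\ep$, one for each dislocation, and of a gradient bounded in $L^2$. We keep this decomposition and compute two scalar products. An integration in polar coordinates shows that $H^n_\ep$ is asymptotically orthogonal to gradients. If two dislocations with lattice vectors $b^n$, $b^m$ are at distance $\ep^{q^{nm}}$, the product of their fields tends to $2\psi(b^n,b^m)q^{nm}$, where $\psi$ is the self-energy form. A single pointwise inequality then linearizes the energy on the whole domain, and the relaxation comes from the identity
\[
\sum_{n,m}\psi(b^n,b^m)\,q^{nm}=\int_0^1\sum_{J}\psi\Big(\sum_{n\in J}b^n\Big)\ud s ,
\]
where $J$ runs over the classes of the equivalence relation $q^{nm}>s$. The recovery sequence is the same sum of singular fields and a gradient. Its integrals along the bonds give the recovery sequence for the discrete model.

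Several ingredients come from earlier work. The first two steps of Proposition \ref{prop:split} follow \cite{SZ,ADPP}, and the variational description of the singular strain is taken from \cite{GLP}. Splitting a field into singular parts and a gradient, with logarithmic interactions, is the classical route to renormalized energies, in \cite{BBH} for vortices and in \cite{CL} for dislocations in linear elasticity. Lower bounds obtained by completing a square against an explicit field are familiar in Ginzburg--Landau theory (see, e.g., \cite{ST}). Discarding large strains in order to linearize goes back to \cite{FJM,DMNP}, and integration along edges is the de Rham map \cite{Wh}. Our contribution is to show that these devices suffice in the nonlinear problem with colliding dislocations.

We prove \cite[Theorems 1.1, 1.7 and 2.3]{ADPP} for all the domains, energies and exponents $\gamma$ considered there. The discrete statement needs two corrections. Weak $L^2$ convergence of the rescaled strains fails on the part of $\Omega$ that is not covered by triangles, and it may fail on loose triangles at the boundary; we prove it everywhere else (Remark \ref{rem:boundary}). Moreover, one explicit constant differs by a factor $2$ (Remark \ref{rem:W}).

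\vskip10pt
{\bf Notation:} We write $B_r(x)$ for open discs, $A_{r,s}(x):=B_s(x)\setminus\overline B_r(x)$ for annuli, and $\chi_A$ for characteristic functions. The parameter $\ep$ runs through a vanishing sequence and is as small as needed; subsequences are not relabeled. We abbreviate
\[
\ell:=|\log\ep|,\qquad h:=\ep\sqrt{\ell}.
\]
The positive constants $c$, $C$ do not depend on $\ep$. We often use that fields which are bounded in $L^2$, and are supported in sets of vanishing measure, tend weakly to zero.

\section{The semi-discrete model}\label{sec:semi}

This section contains the proofs for the core-radius model, in a form that will also apply to the lattice.

\subsection{Setting of the problem}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain, let $\Ss$ be a lattice (a discrete subgroup of $\R^2$), and let $0<\gamma<1$. The class $X^\gamma_\ep(\Omega)$ consists of the finite sums $\mu=\ep\sum_{n=1}^N\xi^n\delta_{x^n}$ with $\xi^n\in\R^2\setminus\{0\}$, $x^n\in\Omega$ and
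\[
|x^n-x^m|\ge4\ep^\gamma\quad(n\ne m),\qquad\dist(x^n,\partial\Omega)\ge2\ep^\gamma .
\]
The discs $\overline B_\ep(x^n)$ are the {\it cores}, and $\Omega_\ep(\mu)$ is their complement in $\Omega$. A field $\beta\in L^2(\Omega;\R^{2\times2})$ belongs to $\AS^\gamma_\ep(\mu)$ if it vanishes in the cores, its rows are curl-free in $\Omega_\ep(\mu)$, and for every $n$
\begin{equation}\label{adm}
\int_{\partial B_\ep(x^n)}\beta t\ud\Huno=\ep\xi^n,\qquad Q^n:=\fint_{A_{\ep,\ep^\gamma}(x^n)}\beta\ud x\in\SO,\qquad\xi^n\in Q^n\Ss .
\end{equation}
Here $t$ is the unit tangent and $\beta t$ is a trace. In \cite{ADPP} the last two conditions are written in the equivalent form $\xi^n\in R^n\Ss$, $Q^n\in R^n\mathcal I(\Ss)$, where $R^n\in\SO$ and $\mathcal I(\Ss)$ is the group of rotations preserving $\Ss$.

The density $W:\R^{2\times2}\to[0,+\infty)$ is continuous, is $C^2$ near $\SO$, and satisfies
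\begin{equation}\label{W}
W(\Id)=0,\qquad W(RM)=W(M)\quad(R\in\SO),\qquad W(M)\ge c\dist^2(M,\SO).
\end{equation}
The invariance under $\mathcal I(\Ss)$ assumed in \cite{ADPP} will not be used. With $\C:=D^2W(\Id)$, we have $\C A:A\ge c|A^\sym|^2$ and
\begin{equation}\label{taylor}
W(\Id+A)=\tfrac12\C A:A+\omega(A)|A|^2,
\end{equation}
where $\omega$ is locally bounded and $\omega(A)\to0$ as $A\to0$. The energy is
\[
\F^\gamma_\ep(\mu,\beta):=\int_{\Omega_\ep(\mu)}W(\beta)\ud x\qquad\text{if }\mu\in X^\gamma_\ep(\Omega)\text{ and }\beta\in\AS^\gamma_\ep(\mu),
\]
and $+\infty$ otherwise.

\vskip5pt
\paragraph{\bf The singular strains.}
Let $(\rho,\theta)$ be polar coordinates, with frame $e_\rho,e_\theta$. Given $b\in\R^2$, we minimize $\int_0^{2\pi}\C\Gamma:\Gamma\ud\theta$ among the functions
\[
\Gamma(\theta)=f(\theta)\otimes e_\theta+g\otimes e_\rho,\qquad f\in L^2((0,2\pi);\R^2),\quad\int_0^{2\pi}f\ud\theta=b,\quad g\in\R^2 .
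\]
Since $g\cdot e_\rho=\Gamma^\sym e_\rho\cdot e_\rho$ and $|f|\le\sqrt2\,|(f\otimes e_\theta)^\sym|$, this functional controls $|g|^2+\|f\|_{L^2}^2$. Hence there is a unique minimizer $\Gamma^b$, which is linear in $b$. Varying $f$ and $g$ gives
\begin{equation}\label{EL}
(\C\Gamma^b)e_\theta\ \text{ is constant},\qquad\int_0^{2\pi}(\C\Gamma^b)e_\rho\ud\theta=0 .
\end{equation}
The first condition is a positive definite linear system for $f(\theta)$, so $\Gamma^b$ is smooth and periodic. The field $\beta^b:=\rho^{-1}\Gamma^b(\theta)$ is locally the gradient of $\int_0^\theta f+g\log\rho$. It is thus curl-free away from the origin, has circulation $b$, and satisfies
\begin{equation}\label{decay}
|\beta^b(x)|\le C|b|\,|x|^{-1},\qquad|\nabla\beta^b(x)|\le C|b|\,|x|^{-2}.
\end{equation}
The self-energy is the positive definite form
\[
\psi(b,b'):=\frac12\int_0^{2\pi}\C\Gamma^b:\Gamma^{b'}\ud\theta,\qquad\psi(b):=\psi(b,b),
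\]
and its relaxation on the lattice is
\begin{equation}\label{phi}
\varphi(b):=\min\Big\{\sum_i\psi(b_i)\,:\,b_i\in\Ss,\ \sum_ib_i=b\Big\},\qquad b\in\Ss .
\end{equation}
The sums are finite and repetitions are allowed. The minimum exists because $\Ss$ is discrete.

Given finitely many fixed vectors $b^n$ and points $x^n_\ep$, we shall use the truncated fields
\[
H^n_\ep:=\ell^{-1/2}\,\beta^{b^n}(\cdot-x^n_\ep)\,\chi_{A_{\ep\ell,1/\ell}(x^n_\ep)} .
\]
By \eqref{decay},
\begin{equation}\label{H1}
\|H^n_\ep\|_{L^2}\le C,\qquad H^n_\ep\weakly0\ \text{ in }L^2,\qquad h\|H^n_\ep\|_{L^\infty}\le C/\ell .
\end{equation}
The truncation is negligible, since for each fixed $r>0$
\begin{equation}\label{H2}
\big\|\ell^{-1/2}\beta^{b^n}(\cdot-x^n_\ep)-H^n_\ep\big\|^2_{L^2(A_{\ep,r}(x^n_\ep))}\le C\,\frac{\log\ell}{\ell}\to0 .
\end{equation}

\subsection{Compactness}
We first fix the notion of convergence.

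\begin{definition}\label{def:conv}
A {\it limit configuration} is a triple $(\mu;\bcf;R)$, where $R\in\SO$, the field $\bcf\in L^2(\Omega;\R^{2\times2})$ is curl-free, and $\mu=\sum_{k=1}^K\xi^k\delta_{x^k}$ with distinct $x^k\in\Omega$ and $\xi^k\in R\Ss$. For $R_\ep\in\SO$, we write $(\mu_\ep;\beta_\ep;R_\ep)\to(\mu;\bcf;R)$ if
\[
R_\ep\to R,\qquad\frac{\mu_\ep}\ep\weakstar\mu\ \text{ in }\Omega,\qquad\frac{\beta_\ep-R_\ep}h\weakly\bcf\ \text{ in }L^2(\Omega;\R^{2\times2}).
\]
Measures are tested with $C_c(\Omega)$, so dislocations that drift to $\partial\Omega$ do not appear in $\mu$.
\end{definition}

\begin{theorem}\label{thm:comp}
If $\F^\gamma_\ep(\mu_\ep,\beta_\ep)\le C\ep^2|\log\ep|$, then there are rotations $R_\ep$ such that a subsequence of $(\mu_\ep;\beta_\ep;R_\ep)$ converges to a limit configuration.
\end{theorem}

We use the rigidity estimate \cite[Theorem 3.1]{FJM}: for every bounded Lipschitz domain $U\subset\R^2$ there is $C_U$ such that, for every $u\in H^1(U;\R^2)$,
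\begin{equation}\label{FJM}
\min_{Q\in\SO}\|\nabla u-Q\|_{L^2(U)}\le C_U\|\dist(\nabla u,\SO)\|_{L^2(U)} .
\end{equation}
By scaling, $C_U$ is invariant under translations and dilations of $U$.

In view of the discrete model, we allow the domain to be slightly retracted. Fix $V\in C^\infty_c(\R^2;\R^2)$ such that
\begin{equation}\label{U}
U_\ep:=\Phi_\ep(\Omega)\subset\Omega,\qquad\text{where }\Phi_\ep(x):=x+\ep V(x).
\end{equation}
For the theorems of this section one takes $V=0$. Since $\Phi_\ep$ is a diffeomorphism of $\R^2$, the set $U_\ep$ is simply connected and contains every $x\in\Omega$ with $\dist(x,\partial\Omega)>\ep\|V\|_{L^\infty}$.

\begin{proposition}\label{prop:split}
Let $\mu_\ep=\ep\sum_n\xi^n_\ep\delta_{x^n_\ep}\in X^\gamma_\ep(\Omega)$ and $P_\ep:=U_\ep\cap\Omega_\ep(\mu_\ep)$. Let $\beta_\ep\in L^2(P_\ep;\R^{2\times2})$ be curl-free, satisfy \eqref{adm} with averages $Q^n_\ep$, and have $\int_{P_\ep}W(\beta_\ep)\ud x\le Ch^2$. Along a subsequence, the number of dislocations and the vectors $b^n:=(Q^n_\ep)^\tr\xi^n_\ep\in\Ss$ do not depend on $\ep$, each $x^n_\ep$ converges to some $y^n\in\overline\Omega$, and there are rotations $R_\ep\to R$ with
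\begin{equation}\label{rig}
\|\beta_\ep-R_\ep\|_{L^2(P_\ep)}\le Ch .
\end{equation}
For any rotations $R_\ep\to R$ satisfying \eqref{rig}, we have
\begin{equation}\label{mu}
\frac{\mu_\ep}\ep\weakstar\sum_{n:\,y^n\in\Omega}Rb^n\delta_{y^n},
\end{equation}
and there are $v_\ep\in H^1(U_\ep;\R^2)$ with $\|\nabla v_\ep\|_{L^2(U_\ep)}\le C$ such that
\begin{equation}\label{split}
G_\ep:=\chi_{P_\ep}\frac{R_\ep^\tr\beta_\ep-\Id}h=\chi_{P_\ep}\Big(\sum_nH^n_\ep+\nabla v_\ep\Big)+o(1)\qquad\text{strongly in }L^2 .
\end{equation}
Every weak limit point of $G_\ep$ is curl-free in $\Omega$.
\end{proposition}

\begin{proof}
{\it Step 1: the number of dislocations.} Let $A=A_{r,2r}(x^n_\ep)\subset A_{\ep,\ep^\gamma}(x^n_\ep)$. Cover $A$ by two opposite sectors of opening $3\pi/2$. On each of them $\beta_\ep$ is a gradient, so \eqref{FJM} applies. Comparing the two rotations on the overlap, we find a single $Q\in\SO$ with $\int_A|\beta_\ep-Q|^2\ud x\le C\int_AW(\beta_\ep)\ud x$. The field $\beta_\ep-Q$ has circulation $\ep\xi^n_\ep$ on almost every concentric circle. Hence, by the Cauchy--Schwarz inequality,
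\[
\ep^2|\xi^n_\ep|^2\int_r^{2r}\frac{\mathrm ds}{2\pi s}\le C\int_AW(\beta_\ep)\ud x .
\]
Each dislocation has at least $c\ell$ such annuli, all disjoint, so $\sum_n|\xi^n_\ep|^2\le C$. As $\Ss$ is discrete, we can pass to a subsequence along which the number of dislocations and the $b^n$ are constant, and the $x^n_\ep$ converge.

{\it Step 2: the rotation.} The field $S_\ep:=\ep\sum_nQ^n_\ep\beta^{b^n}(\cdot-x^n_\ep)$ has the same circulations as $\beta_\ep$, and $\|S_\ep\|_{L^2(P_\ep)}\le Ch$. Therefore $\beta_\ep=S_\ep+\nabla u_\ep$ for some $u_\ep\in H^1(P_\ep;\R^2)$, and
\[
\|\dist(\nabla u_\ep,\SO)\|_{L^2(P_\ep)}\le Ch .
\]
By \eqref{FJM} on $A_{\ep,2\ep}(x^n_\ep)$, there is a rotation $Q$ such that the gradient of $u_\ep(x)-Qx$ has $L^2$ norm at most $Ch$ on this annulus. By Poincar\'e's inequality and the extension theorem on $A_{1,2}(0)$, suitably rescaled, this map extends to the core with the same bound. Thus $u_\ep$ extends to $U_\ep$ with $\|\dist(\nabla u_\ep,\SO)\|_{L^2(U_\ep)}\le Ch$.

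Now apply \eqref{FJM} on $\Omega$ to $u_\ep\circ\Phi_\ep$, whose gradient differs from $(\nabla u_\ep)\circ\Phi_\ep$ by $O(\ep)$ in $L^2$. We obtain rotations $R_\ep$, convergent along a subsequence, with
\begin{equation}\label{rigu}
\|\nabla u_\ep-R_\ep\|_{L^2(U_\ep)}\le Ch .
\end{equation}
This gives \eqref{rig}.

{\it Step 3: the splitting.} Any rotations satisfying \eqref{rig} differ by $O(h)$ from those of Step 2, so they also satisfy \eqref{rigu}. Averaging over $A_{\ep,\ep^\gamma}(x^n_\ep)$ and using \eqref{rig}, we get $|Q^n_\ep-R_\ep|\le Ch\ep^{-\gamma}\to0$. Hence $\xi^n_\ep\to Rb^n$, which proves \eqref{mu}. With $v_\ep(x):=(R_\ep^\tr u_\ep(x)-x)/h$, we have on $P_\ep$
\[
G_\ep=\sum_nR_\ep^\tr Q^n_\ep\,\ell^{-1/2}\beta^{b^n}(\cdot-x^n_\ep)+\nabla v_\ep .
\]
Since $R_\ep^\tr Q^n_\ep\to\Id$, \eqref{split} follows from \eqref{H2}. Finally, $H^n_\ep\weakly0$ and the cores have vanishing measure. So a weak limit of $G_\ep$ is, locally in $\Omega$, a weak limit of gradients.
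\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Apply Proposition \ref{prop:split} with $V=0$ and extract a subsequence with $G_\ep\weakly G$. The fields $(\beta_\ep-R_\ep)/h$ and $R_\ep G_\ep$ differ only in the cores, by $O(\ep/h)=o(1)$ in $L^2$. The theorem follows with $\bcf:=RG$.
\end{proof}

\subsection{$\Gamma$-convergence}
For a limit configuration we set
\begin{equation}\label{limit}
\F(\mu,\bcf,R):=\sum_{k=1}^K\varphi(R^\tr\xi^k)+\frac12\int_\Omega\C R^\tr\bcf:R^\tr\bcf\ud x .
\end{equation}

\begin{theorem}\label{thm:gamma}
Let $(\mu;\bcf;R)$ be a limit configuration.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $(\mu_\ep;\beta_\ep;R_\ep)\to(\mu;\bcf;R)$, then
\[
\liminf_{\ep\to0}\frac{\F^\gamma_\ep(\mu_\ep,\beta_\ep)}{\ep^2|\log\ep|}\ge\F(\mu,\bcf,R).
\]
\item[(ii)] ($\Gamma$-limsup inequality) There is a sequence $(\mu_\ep;\beta_\ep;R_\ep)\to(\mu;\bcf;R)$ with
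\[
\limsup_{\ep\to0}\frac{\F^\gamma_\ep(\mu_\ep,\beta_\ep)}{\ep^2|\log\ep|}\le\F(\mu,\bcf,R).
\]
\end{itemize}
\end{theorem}

The proof rests on two scalar products. We write $\langle F,G\rangle:=\int_{\R^2}\C F:G\ud x$, extending fields by zero.

\begin{lemma}\label{lem:products}
Let the points $x^n_\ep\in\Omega$ be at least $\ep^\gamma$ apart.
\begin{itemize}
\item[(a)] If $B:=B_{1/\ell}(x^n_\ep)$ and $v\in H^1(B;\R^2)$, then $|\langle H^n_\ep,\nabla v\rangle|\le C\ell^{-1/2}\|\nabla v\|_{L^2(B)}$.
\item[(b)] Set $q^{nn}:=1$, and assume that for $n\neq m$ the limits
\[
q^{nm}:=\lim_{\ep\to0}\frac{\log|x^n_\ep-x^m_\ep|}{\log\ep}\in[0,\gamma]
\]
exist. Then $\langle H^n_\ep,H^m_\ep\rangle\to2\psi(b^n,b^m)\,q^{nm}$ for all $n,m$.
\end{itemize}
\end{lemma}

\begin{proof}
We place the origin at $x^n_\ep$.

(a) By \eqref{EL}, the vector $a:=(\C\Gamma^{b^n})e_\theta$ is constant and $p(\theta):=(\C\Gamma^{b^n})e_\rho$ has mean zero. Hence
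\[
\ell^{1/2}\langle H^n_\ep,\nabla v\rangle=\int_{\ep\ell}^{1/\ell}\!\!\int_0^{2\pi}\Big(\frac{a\cdot\partial_\theta v}\rho+p\cdot\partial_\rho v\Big)\ud\theta\ud\rho=\bigg[\int_0^{2\pi}p(\theta)\cdot v(\rho,\theta)\ud\theta\bigg]_{\rho=\ep\ell}^{\rho=1/\ell}.
\]
In each of the two boundary terms we may subtract from $v$ its mean on $B_\rho(0)$. The trace and Poincar\'e inequalities on that disc bound the term by $C\|\nabla v\|_{L^2(B_\rho(0))}$, and by scaling $C$ does not depend on $\rho$.

(b) For $n=m$ the product equals $2\psi(b^n)(\ell-2\log\ell)/\ell$. Let $n\ne m$ and $z:=x^m_\ep$, so that $|z|>\ep\ell$. The integrand of $\ell\langle H^n_\ep,H^m_\ep\rangle$ is bounded by $C|x|^{-1}|x-z|^{-1}$ and vanishes for $|x|>1/\ell$. The regions $\{|x|\le2|z|\}$ and $\{|x|\ge\max(2|z|,\frac1{2\ell})\}$ therefore contribute $O(1)$. In the remaining, possibly empty, annulus $\{2|z|<|x|<\frac1{2\ell}\}$ neither field is truncated. By \eqref{decay}, replacing $\beta^{b^m}(x-z)$ by $\beta^{b^m}(x)$ there costs at most $C\int_{|x|>2|z|}|z||x|^{-3}\ud x=O(1)$. Thus
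\[
\ell\langle H^n_\ep,H^m_\ep\rangle=2\psi(b^n,b^m)\log^+\frac1{4\ell|z|}+O(1),
\]
and we divide by $\ell$.
\end{proof}

\begin{proposition}\label{prop:lower}
In the setting of Proposition \ref{prop:split}, let $R_\ep\to R$ satisfy \eqref{rig}, and assume that $\mu_\ep/\ep\weakstar\mu$ and $G_\ep\weakly G=R^\tr\bcf$. Then
\[
\liminf_{\ep\to0}\frac1{h^2}\int_{P_\ep}W(\beta_\ep)\ud x\ge\F(\mu,\bcf,R).
\]
\end{proposition}

\begin{proof}
We pass to a subsequence which realizes the lower limit, satisfies the conclusions of Proposition \ref{prop:split}, and along which all the limits $q^{nm}$ exist.

{\it Step 1: linearization.} Given $\tau>0$, choose $r>0$ such that $|\omega(A)|\le\tau$ for $|A|\le r$. For all matrices $A$ and $B$,
\begin{equation}\label{pointwise}
h^{-2}W(\Id+hA)\ge\C A:B-\tfrac12\C B:B-\Big(\tau+\frac{Ch|B|}r\Big)|A|^2 .
\end{equation}
Indeed, if $h|A|\le r$ this follows from \eqref{taylor} and $\C(A-B):(A-B)\ge0$. If $h|A|>r$, then $\C A:B\le Ch|B||A|^2/r$, so the right-hand side is nonpositive.

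Let $I:=\{n:y^n\in\Omega\}$ and $K_\ep:=\sum_{n\in I}H^n_\ep$, and fix $Z\in C_c(\Omega;\R^{2\times2})$. We integrate \eqref{pointwise} over $\R^2$ with $A=G_\ep$ and $B=K_\ep+Z$. By \eqref{W}, the left-hand side gives $h^{-2}\int_{P_\ep}W(\beta_\ep)\ud x$. By \eqref{H1}, $h\|B\|_{L^\infty}\to0$ and $\langle K_\ep,Z\rangle\to0$. Since $G_\ep$ is bounded in $L^2$, we obtain
\[
\frac1{h^2}\int_{P_\ep}W(\beta_\ep)\ud x\ge\langle G_\ep,K_\ep\rangle-\tfrac12\langle K_\ep,K_\ep\rangle+\langle G,Z\rangle-\tfrac12\langle Z,Z\rangle-C\tau+o(1).
\]
The discs $B_{1/\ell}(x^n_\ep)$ with $n\in I$ lie in $U_\ep$ and do not meet those with $n\notin I$. Moreover, the $L^2$ norm of $K_\ep$ on the cores is at most $C\ep\|K_\ep\|_{L^\infty}\to0$. Hence \eqref{split} and Lemma \ref{lem:products}(a) give $\langle G_\ep,K_\ep\rangle=\langle K_\ep,K_\ep\rangle+o(1)$. We use Lemma \ref{lem:products}(b), and then let $\tau\to0$ and $Z\to G$ in $L^2$, to find
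\begin{equation}\label{gram}
\liminf_{\ep\to0}\frac1{h^2}\int_{P_\ep}W(\beta_\ep)\ud x\ge\sum_{n,m\in I}\psi(b^n,b^m)\,q^{nm}+\tfrac12\langle G,G\rangle .
\end{equation}

{\it Step 2: relaxation.} By the triangle inequality, $q^{nj}\ge\min\{q^{nm},q^{mj}\}$. So, for each $s\in(0,1)$, the condition $q^{nm}>s$ defines an equivalence relation on $I$. Let $\mathcal J_s$ be the set of its classes. Writing $q^{nm}=\int_0^1\chi_{\{s<q^{nm}\}}\ud s$, we get
\[
\sum_{n,m\in I}\psi(b^n,b^m)\,q^{nm}=\int_0^1\sum_{J\in\mathcal J_s}\psi\Big(\sum_{n\in J}b^n\Big)\ud s .
\]
All indices in one class have the same limit point $y^n$. By \eqref{mu}, the lattice vectors $\sum_{n\in J}b^n$ of the classes with limit point $x^k$ add up to $R^\tr\xi^k$. By \eqref{phi}, the integrand is therefore at least $\sum_k\varphi(R^\tr\xi^k)$ for every $s$. Together with \eqref{gram}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(i)]
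We may assume that $\F^\gamma_\ep(\mu_\ep,\beta_\ep)\le Ch^2$. The weak convergence in Definition \ref{def:conv} implies both \eqref{rig} and $G_\ep\weakly R^\tr\bcf$. So Proposition \ref{prop:lower} applies with $V=0$.
\end{proof}

We turn to the upper bound. Choose $v\in H^1(\R^2;\R^2)$ with $\nabla v=R^\tr\bcf$ in $\Omega$, and let $v_\ep$ be its mollification at scale $1/\ell$. Then $\nabla v_\ep\to\nabla v$ in $L^2$, $|\nabla v_\ep|\le C\ell$ and $|\nabla^2v_\ep|\le C\ell^2$.

Split each $R^\tr\xi^k$ optimally in \eqref{phi}, and list all the resulting nonzero vectors as $b^1,\dots,b^N$. Place each $b^n$ at a point $x^n_\ep$ within distance $C/\ell$ of the point $x^k$ it comes from, keeping these points at least $2/\ell$ apart. Then
\[
\mu_\ep:=\ep\sum_nRb^n\delta_{x^n_\ep}\in X^\gamma_\ep(\Omega),\qquad\frac{\mu_\ep}\ep\weakstar\mu,\qquad\sum_n\psi(b^n)=\sum_k\varphi(R^\tr\xi^k).
\]
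Let $d(x):=\min_n|x-x^n_\ep|$, with $d=+\infty$ if $N=0$, and set
\[
F^0_\ep:=\ep\sum_n\beta^{b^n}(\cdot-x^n_\ep)+h\nabla v_\ep .
\]
To meet the average condition in \eqref{adm}, we add a small corrector. Fix $\vartheta\in C^\infty_c(B_3(0))$ equal to $1$ on $B_2(0)$. For matrices $M^n_\ep$ to be chosen, with $|M^n_\ep|\le C\ep^{1-\gamma}$, let
\begin{equation}\label{F}
F_\ep:=F^0_\ep-\nabla w_\ep,\qquad w_\ep(x):=\sum_n\vartheta\Big(\frac{x-x^n_\ep}{\ep^\gamma}\Big)M^n_\ep(x-x^n_\ep).
\end{equation}
The corrector is supported in $\{d\le3\ep^\gamma\}$, with $|\nabla w_\ep|\le C\ep^{1-\gamma}$ and $|\nabla^2w_\ep|\le C\ep^{1-2\gamma}$. Hence, by \eqref{decay},
\begin{equation}\label{Fbounds}
|F_\ep|\le C\Big(\frac\ep d+h\ell\Big),\qquad|\nabla F_\ep|\le C\Big(\frac\ep{d^2}+h\ell^2\Big),\qquad\|F_\ep-F^0_\ep\|_{L^2}\le C\ep .
\end{equation}
Note that any field obeying the first of these bounds has average $O(\ep^{1-\gamma})$ on $A_{\ep,\ep^\gamma}(x^n_\ep)$.

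\begin{lemma}\label{lem:upper}
Let $\Omega^+_\ep:=\{x:\dist(x,\Omega)\le\ep,\ d(x)>\ep\}$. Suppose that $|\tilde F_\ep|\le C(\ep/d+h\ell)$ on $\Omega^+_\ep$ and $\|\tilde F_\ep-F^0_\ep\|_{L^2(\Omega^+_\ep)}\le C\ep$. Then
\[
\chi_{\Omega^+_\ep}\frac{\tilde F_\ep}h\weakly R^\tr\bcf\ \text{ in }L^2(\Omega;\R^{2\times2}),\qquad\frac1{h^2}\int_{\Omega^+_\ep}W(\Id+\tilde F_\ep)\ud x\to\F(\mu,\bcf,R).
\]
\end{lemma}

\begin{proof}
By \eqref{H2}, $\chi_{\Omega^+_\ep}\tilde F_\ep/h=\sum_nH^n_\ep+\chi_\Omega\nabla v+o(1)$ strongly in $L^2(\R^2;\R^{2\times2})$. The fields $H^n_\ep$ live on disjoint annuli, tend weakly to zero, and satisfy $\frac12\langle H^n_\ep,H^n_\ep\rangle\to\psi(b^n)$. This gives the first claim, and shows that the quadratic term in \eqref{taylor} contributes $\F(\mu,\bcf,R)$ in the limit. As for the remainder, $\omega(\tilde F_\ep)$ is uniformly bounded. It tends to zero uniformly on $\{d\ge\ep\ell\}$, where $|\tilde F_\ep|\le C/\ell$, while
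\[
\int_{\{\ep<d<\ep\ell\}}|\tilde F_\ep|^2\ud x\le C\ep^2\log\ell=o(h^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(ii)]
Let $M^n_\ep$ be the average of $F^0_\ep$ on $A_{\ep,\ep^\gamma}(x^n_\ep)$, so that $F_\ep$ has average zero there. Set $R_\ep:=R$ and $\beta_\ep:=R(\Id+F_\ep)\chi_{\Omega_\ep(\mu_\ep)}$. This field is curl-free in $\Omega_\ep(\mu_\ep)$, has circulations $\ep Rb^n$ and has averages $R$, so it is admissible. The cores contribute $O(\ep/h)$ to the $L^2$ norm of $(\beta_\ep-R)/h$. We conclude by \eqref{Fbounds} and Lemma \ref{lem:upper} with $\tilde F_\ep=F_\ep$.
\end{proof}

\section{The purely discrete model}

We now apply the results of Section \ref{sec:semi} to the triangular lattice.

\subsection{Setting of the problem}
We recall the model of \cite[Section 2]{ADPP}.

\vskip5pt
\paragraph{\bf The lattice.}
Let $e_1:=(1,0)$, $\nu:=(\frac12,\frac{\sqrt3}2)$ and $\eta:=\nu-e_1$, and take $\Ss=\Tl:=\Z e_1+\Z\nu$. We denote by $\T_\ep$ the family of closed triangular cells of $\ep\Tl$, by $\T_\ep(\Omega)$ those contained in $\Omega$, and by $\Omega_{\T_\ep}$ the union of the latter. The {\it nodes} are the points of $\Omega_{\T_\ep}\cap\ep\Tl$, and a {\it bond} is a pair of nodes at distance $\ep$.

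\vskip5pt
\paragraph{\bf Strains and energy.}
A discrete strain assigns to each oriented bond a vector $\beta(i,j)=-\beta(j,i)\in\R^2$. For a triangle $T$ with counterclockwise vertices $i,j,k$ and barycenter $x_T$, set
\[
\mathrm d\beta(T):=\beta(i,j)+\beta(j,k)+\beta(k,i),\qquad\text{and let}\qquad\mu[\beta]:=\sum_{T\in\T_\ep(\Omega)}\mathrm d\beta(T)\,\delta_{x_T}.
\]
If $\mathrm d\beta(T)=0$, there is a unique matrix $\tilde\beta^T$ with $\beta(i,j)=\tilde\beta^T(j-i)$ on the edges of $T$. Every other triangle of $\T_\ep(\Omega)$ lies inside a core of $\mu[\beta]$. We define $\tilde\beta:=\tilde\beta^T$ on $T\cap\Omega_\ep(\mu[\beta])$ for $T\in\T_\ep(\Omega)$, and $\tilde\beta:=0$ elsewhere.

Let $\psi_1,\psi_2:\R\to[0,+\infty)$ be continuous, vanish exactly at $1$, and be $C^2$ near $1$ with $\alpha_i:=\psi_i''(1)>0$. Assume also that $\psi_1(s)\ge cs^2-C$ for $s\ge0$. The energy of a discrete strain is
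\[
E_\ep(\beta):=\ep^2\sum_{\{i,j\}}\psi_1\Big(\frac{|\beta(i,j)|}\ep\Big)+\ep^2\sum_{(i,j,k)}\psi_2\Big(\frac{2\det(\beta(i,j),\beta(i,k))}{\sqrt3\,\ep^2}\Big).
\]
The first sum counts each bond once. The second runs over the counterclockwise triples of mutually neighboring nodes, three for each triangle. These are the conventions that yield the density in \cite[Remark 2.1]{ADPP}. We set $\E^\gamma_\ep(\mu,\beta):=E_\ep(\beta)$ if $\mu=\mu[\beta]\in X^\gamma_\ep(\Omega)$ and $\tilde\beta$ satisfies the last two conditions in \eqref{adm}, and $\E^\gamma_\ep(\mu,\beta):=+\infty$ otherwise.

Let $E_\ep(\beta;T)$ be the sum of the three area terms of $T$ and of half its three bond terms. Then
\begin{equation}\label{cells}
\sum_{T\in\T_\ep(\Omega)}E_\ep(\beta;T)\le E_\ep(\beta)\le\sum_{T\in\T_\ep,\ T\cap\Omega\ne\emptyset}E_\ep(\beta;T),
\end{equation}
where the second inequality holds for any extension of $\beta$ to all the edges of $\T_\ep$. If $\mathrm d\beta(T)=0$, then $E_\ep(\beta;T)=|T|\,W(\tilde\beta^T)$, with
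\begin{equation}\label{Wd}
W(M):=\frac4{\sqrt3}\Big[\frac12\big(\psi_1(|Me_1|)+\psi_1(|M\nu|)+\psi_1(|M\eta|)\big)+3\psi_2(\det M)\Big].
\end{equation}

\begin{remark}\label{rem:W}
The density \eqref{Wd} is frame-indifferent, vanishes exactly on $\SO$, is $C^2$ near $\SO$, and grows at least quadratically. Its Hessian at the identity is
\[
\C A:A=\lambda_0(\operatorname{trace}A)^2+2\mu_0|A^\sym|^2,\qquad\lambda_0=\tfrac{\sqrt3}4\alpha_1+4\sqrt3\,\alpha_2,\quad\mu_0=\tfrac{\sqrt3}4\alpha_1 .
\]
This is positive definite on symmetric matrices, so \eqref{W} holds. Solving \eqref{EL} for this tensor gives the classical value \cite{HL}
\[
\psi(b)=\kappa|b|^2,\qquad\kappa=\frac{\mu_0(\lambda_0+\mu_0)}{2\pi(\lambda_0+2\mu_0)} .
\]
(The formula in \cite[Remark 2.1]{ADPP} has $4\pi$ in place of $2\pi$, although $\psi$ is normalized there as it is here.) Every $b\in\Tl$ can be written as $z_1u_1+z_2u_2$, with integers $z_i\ge0$ and unit lattice vectors $u_i$ at an angle $\pi/3$, and then $|b|^2\ge z_1+z_2$. So it is optimal in \eqref{phi} to use unit vectors only, and
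\[
\varphi(b)=\kappa\min\big\{|z_1|+|z_2|+|z_3|\,:\,z_i\in\Z,\ b=z_1e_1+z_2\nu+z_3\eta\big\}.
\]
\end{remark}

\subsection{Compactness and $\Gamma$-convergence for the discrete energy}
A {\it chain} is a finite sequence of triangles of $\T_\ep(\Omega)$ in which consecutive ones share an edge. Fix $x_0\in\Omega$, and let $D_\ep$ be the union of the triangles that can be joined by a chain to one containing $x_0$. Thus $D_\ep=\Omega_{\T_\ep}$ whenever the latter has connected interior. For discrete strains, $(\mu_\ep;\beta_\ep;R_\ep)\to(\mu;\bcf;R)$ means that $R_\ep\to R$, that $\mu_\ep/\ep\weakstar\mu$ in $\Omega$, and that
\begin{equation}\label{convd}
\chi_{D_\ep}\frac{\tilde\beta_\ep-R_\ep}h\weakly\bcf\qquad\text{in }L^2(\Omega;\R^{2\times2}).
\end{equation}

\begin{theorem}\label{thm:discrete}
Let $\F$ be given by \eqref{limit}, with $\C$ and $\varphi$ as in Remark \ref{rem:W}.
\begin{itemize}
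\item[(i)] (Compactness) If $\E^\gamma_\ep(\mu_\ep,\beta_\ep)\le C\ep^2|\log\ep|$, then there are rotations $R_\ep$ such that a subsequence of $(\mu_\ep;\beta_\ep;R_\ep)$ converges to a limit configuration.
\item[(ii)] ($\Gamma$-liminf inequality) If $(\mu_\ep;\beta_\ep;R_\ep)$ converges to a limit configuration $(\mu;\bcf;R)$, then
\[
\liminf_{\ep\to0}\frac{\E^\gamma_\ep(\mu_\ep,\beta_\ep)}{\ep^2|\log\ep|}\ge\F(\mu,\bcf,R).
\]
\item[(iii)] ($\Gamma$-limsup inequality) Every limit configuration $(\mu;\bcf;R)$ is the limit of a sequence $(\mu_\ep;\beta_\ep;R_\ep)$ with
\[
\limsup_{\ep\to0}\frac{\E^\gamma_\ep(\mu_\ep,\beta_\ep)}{\ep^2|\log\ep|}\le\F(\mu,\bcf,R).
\]
For this sequence, \eqref{convd} also holds with $\Omega_{\T_\ep}$ in place of $D_\ep$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:boundary}
The factor $\chi_{D_\ep}$ is absent from \cite[Theorem 2.3]{ADPP}, but it cannot be omitted. The field $\tilde\beta_\ep$ vanishes on $\Omega\setminus\Omega_{\T_\ep}$. Already for a disc this set has area of order $\ep$, so the $L^2$ norm of $(\tilde\beta_\ep-R_\ep)/h$ on it diverges like $(\ep\ell)^{-1/2}$.

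In general, one cannot replace $D_\ep$ by $\Omega_{\T_\ep}$ in (i) either. In a vertical strip slightly wider than $\ep$, centered on a line through lattice points, the triangles form a string of rhombi hinged at single nodes. A Lipschitz domain may have, for every $\ep=4^{-j}$, about $\ep^{-1/2}$ slightly tapered teeth of this shape and of size comparable to $\ep$. Rotating the last rhombus of each tooth by $\pi$ costs no energy, and gives $\|\tilde\beta_\ep-Q\|^2_{L^2(\Omega_{\T_\ep})}\ge c\ep^{3/2}\gg h^2$ for every rotation $Q$.
\end{remark}

We now choose the field $V$ in \eqref{U}. Cover $\partial\Omega$ by finitely many charts in which, after a rotation, $\Omega$ is the subgraph of a Lipschitz function. In each chart, moving a point of $\Omega$ downwards by a small $s$ increases its distance from $\partial\Omega$ by at least $cs$. We glue the downward unit vectors by a partition of unity near $\partial\Omega$, and multiply by a large constant. The resulting $V$ satisfies
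\[
\{x\in\Omega:\dist(x,\partial\Omega)>C\ep\}\subset U_\ep\subset\{x\in\Omega:\dist(x,\partial\Omega)>2\ep\}.
\]
Since $U_\ep$ is connected and contains $x_0$, it follows that $U_\ep\subset D_\ep$. The next lemma serves only to carry the compactness statement across the thin layer $D_\ep\setminus U_\ep$.

\begin{lemma}\label{lem:chain}
Every triangle in $D_\ep$ is joined to a triangle contained in $U_\ep$ by a chain whose length is bounded independently of $\ep$.
\end{lemma}

\begin{proof}
Take a chain of distinct triangles from the given one to one contained in $U_\ep$, and fix a large integer $m$. We may assume that none of its first $m$ triangles is contained in $U_\ep$. For small $\ep$, their union $Y$ lies in one chart, at depth at most $C\ep$ below the graph. Since $Y$ is connected and has area $cm\ep^2$, its projection on the horizontal axis is an interval longer than $4\ep$, provided that $m$ is large in terms of $\Omega$ only.

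Choose a vertical line that avoids $\ep\Tl$ and passes within $\ep/2$ of the midpoint of this interval. Follow it downwards from its lowest point in $Y$. After crossing a bounded number of edges, we reach a triangle contained in $U_\ep$. It remains to check that every triangle $T$ entered on the way lies in $\Omega$. Suppose that $z\in T\setminus\Omega$. Go up the line from below until the interior of $T$, cross this interior to $z$, and continue vertically upwards, outside $\Omega$. This path avoids $Y$, and it crosses the vertical strip over the interval from bottom to top. That is impossible, because $Y$ is connected and touches both sides of the strip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Assume that $\E^\gamma_\ep(\mu_\ep,\beta_\ep)\le Ch^2$. The tangential components of $\tilde\beta_\ep$ agree across edges, so $\tilde\beta_\ep$ is curl-free in $P_\ep=U_\ep\cap\Omega_\ep(\mu_\ep)$. Its circulation around a core is the discrete circulation of the enclosed triangle, so \eqref{adm} holds. By \eqref{cells}, $\int_{P_\ep}W(\tilde\beta_\ep)\ud x\le E_\ep(\beta_\ep)$. Hence Proposition \ref{prop:split} applies to $\tilde\beta_\ep$.

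\vskip5pt
We first prove (i). Let $R_\ep$ be given by Proposition \ref{prop:split}. The cores are negligible as before, and $|D_\ep\setminus U_\ep|\to0$. It is therefore enough to show that
\begin{equation}\label{layer}
\|\tilde\beta_\ep-R_\ep\|_{L^2(D_\ep\setminus U_\ep)}\le Ch .
\end{equation}
If two triangles $T$, $T'$ without dislocations share an edge of unit direction $e$, then $\tilde\beta_\ep^Te=\tilde\beta_\ep^{T'}e$. Since $|Q-Q'|=\sqrt2\,|Qe-Q'e|$ for planar rotations, we deduce that
\[
|\tilde\beta_\ep^T-\tilde\beta_\ep^{T'}|^2\le C\big(W(\tilde\beta_\ep^T)+W(\tilde\beta_\ep^{T'})\big).
\]
Apply this along the chains of Lemma \ref{lem:chain} that start from the triangles of $D_\ep$ not contained in $U_\ep$. These chains stay within $C\ep$ of $\partial\Omega$, hence away from the cores, and each triangle belongs to a bounded number of them. Summing, we obtain
\[
\|\tilde\beta_\ep-R_\ep\|^2_{L^2(D_\ep\setminus U_\ep)}\le C\|\tilde\beta_\ep-R_\ep\|^2_{L^2(P_\ep)}+CE_\ep(\beta_\ep),
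\]
and \eqref{layer} follows from \eqref{rig}.

\vskip5pt
For (ii), we may assume the energy bound. Since $P_\ep\subset D_\ep$, \eqref{convd} implies \eqref{rig} and $G_\ep\weakly R^\tr\bcf$. The claim then follows from Proposition \ref{prop:lower}.

\vskip5pt
To prove (iii), we use the fields $F_\ep$ of \eqref{F}, choosing the points $x^n_\ep$ among the barycenters. On every edge of $\T_\ep$ we define
\[
\beta_\ep(i,j):=R\int_{[i,j]}(\Id+F_\ep)\,t\ud\Huno ,
\]
with $t$ pointing from $i$ to $j$. The circulations of $F_\ep$ give $\mu[\beta_\ep]=\mu_\ep$.

On a triangle $T$ without dislocation, $\tilde\beta_\ep^T=R(\Id+\Pi F_\ep)$, where $\Pi F$ denotes the constant matrix with the same integrals as $F$ along the edges of $T$. The map $\Pi$ is linear, and $|\Pi F-M|\le C\sup_T|F-M|$ for every constant matrix $M$. We take for $M^n_\ep$ the average of $\Pi F^0_\ep$ on $A_{\ep,\ep^\gamma}(x^n_\ep)$. Since $\nabla w_\ep=M^n_\ep$ on all triangles meeting this annulus, $\Pi F_\ep$ has average zero there. So $\tilde\beta_\ep$ has averages $R$, and $\beta_\ep$ is admissible.

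On a triangle without dislocation we have $d\ge c\ep$, hence $\max_Td\le C\min_Td$. The first bound in \eqref{Fbounds} thus passes to $\Pi F^0_\ep$, which gives $|M^n_\ep|\le C\ep^{1-\gamma}$, and then to $\Pi F_\ep$. The second bound gives
\[
|\Pi F_\ep-F_\ep|\le C\Big(\frac{\ep^2}{d^2}+\ep h\ell^2\Big),\qquad\text{so that}\qquad\|\Pi F_\ep-F_\ep\|_{L^2(\Omega^+_\ep)}\le C\ep .
\]
Therefore Lemma \ref{lem:upper} applies to $\tilde F_\ep=\Pi F_\ep$. With $R_\ep:=R$, it yields \eqref{convd}, both for $D_\ep$ and for $\Omega_{\T_\ep}$.

Finally, $d\ge c\ep$ on every edge, so $|\beta_\ep(i,j)|\le C\ep$. Each of the boundedly many triangles meeting a core thus has energy at most $C\ep^2$. All the other triangles meeting $\Omega$ lie in $\Omega^+_\ep$. By \eqref{cells} and Lemma \ref{lem:upper},
\[
\frac{E_\ep(\beta_\ep)}{h^2}\le\frac1{h^2}\int_{\Omega^+_\ep}W(\Id+\Pi F_\ep)\ud x+\frac C\ell\to\F(\mu,\bcf,R).\qedhere
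\]
\end{proof}

\end{document}
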